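\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pre}{\mathcal{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Seg}{Seg}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Thy}{Thy}
\DeclareMathOperator{\Et}{Et}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\id}{id}
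\DeclareMathOperator*{\colim}{colim}

\title{On the classification of theories of higher categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give four axioms for a theory of higher categories. They prescribe neither the shapes of the cells nor any law of composition, and they do not mention strict $n$-categories. We prove that their solutions are classified by partially ordered sets $P$, and that the moduli space of solutions is $\coprod_P B((\Z/2)^P\rtimes\Aut P)$. Chains give flagged $(\infty,n)$-categories, for $n\le\infty$, and antichains give $n$-uple Segal spaces. Thus the globular and cubical shapes, associativity, interchange, and all higher coherences are consequences of the axioms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Whatever higher categories are, they have cells, and their cells can be composed. The Unicity Theorem of Barwick and Schommer-Pries \cite{BSP} takes a good deal more than this for granted. Its starting point is the category of gaunt strict $n$-categories, which already contains the globular shapes, the pasting diagrams, and the laws of associativity and interchange. We ask where these shapes and laws come from, and what else they could have been.

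Suppose $\C$ is a presentable $\infty$-category and $\E\subset\C$ is a small full subcategory, closed under retracts, whose objects we call \emph{cells}. A map between cells is a \emph{degeneracy} if it has a section, and a \emph{face} if it is a monomorphism. A \emph{facet} is a maximal proper face. We do not say what the cells look like. We ask only for some properties that simplices, globes, and cubes without connections have in common.
\begin{itemize}
\item[T.1] \emph{Cells.} (a) The mapping spaces between cells are finite sets, and cells have no nontrivial automorphisms. (b) Every face has a retraction, and for any finite set of cells there is a cell of which they are all retracts. (c) Every map from a cell to a finite product of cells is a degeneracy followed by a monomorphism.
\end{itemize}

Let $\FF$ be the category of cells and faces, and call a presheaf of spaces on $\FF$ a \emph{complex}. Every object of $\C$ has an underlying complex, and there is an adjunction $F\colon\pre(\FF)\rightleftarrows\C\colon U$. A higher category ought to be a complex equipped with operations that neither duplicate nor discard their inputs. There is a standard way to say this \cite{Weber,CH}.
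\begin{itemize}
\item[T.2] \emph{Linearity.} The functor $U$ is monadic, and the monad $T=UF$ is \emph{polynomial}: it is accessible, it preserves weakly contractible limits, and its unit and multiplication are cartesian transformations.
\end{itemize}

We retain one axiom from \cite{BSP}, namely C.3.
\begin{itemize}
\item[T.3] \emph{Internal Homs.} For each cell $c$, the $\infty$-category $\C_{/c}$ is cartesian closed. That is, base change along any map to $c$ preserves colimits.
\end{itemize}

Lastly, something has to be composable. Given faces $s,t\colon b\to e$, let $e\cup_be$ be the pushout in which the face $t$ of a first copy of $e$ is glued to the face $s$ of a second, and let $\iota_1,\iota_2$ be the inclusions of the two copies.
\begin{itemize}
\item[T.4] \emph{Binary composites.} Each nonterminal cell $e$ has distinct facets $s,t\colon b\to e$ with a common retraction, for which there exists a map $m\colon e\to e\cup_be$ with $ms=\iota_1s$ and $mt=\iota_2t$.
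\end{itemize}
The map $m$ is not required to be unique, unital, or associative, nor to be related to the maps provided for other cells. We call $\C$ a \emph{theory of higher categories} if it admits a subcategory $\E$ satisfying T.1--4.

Here is a source of examples. Let $P$ be a poset in which every element has finitely many predecessors. A \emph{$P$-category} is a multiple Segal space with one simplicial direction for each element of $P$, which is constant in the direction $i$ whenever its degree in some direction $j<i$ is zero. Write $\Cat_P$ for the $\infty$-category of these. We show that
\begin{itemize}
\item each $\Cat_P$ is a theory of higher categories;
\item every theory of higher categories is equivalent to $\Cat_P$ for a poset $P$ that is unique up to isomorphism; and
\item the only symmetries of $\Cat_P$ are the reversals and the order-preserving permutations of the directions.
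\end{itemize}
These statements combine as follows.

\begin{theorem}[Classification]\label{thm:main}
The moduli space of theories of higher categories is
\[
\Thy\simeq\coprod_PB\bigl((\Z/2)^P\rtimes\Aut(P)\bigr),
\]
where $P$ runs over the isomorphism classes of posets in which every element has finitely many predecessors, and the groups are discrete. The component indexed by $P$ is that of $\Cat_P$.
\end{theorem}

When $P$ is a chain with $n$ elements, a $P$-category is an $n$-fold Segal space, or equivalently a flagged $(\infty,n)$-category \cite{Hau,AF}, and the component is a $B(\Z/2)^n$. The $(\infty,n)$-categories themselves are the univalent objects of this theory, and univalence can be defined from the cells alone (\S\ref{sec:epilogue}). So we obtain a characterization of $(\infty,n)$-categories that uses neither strict $n$-categories nor a versality axiom. When $P$ is an antichain we obtain $n$-uple Segal spaces.

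With two directions, then, the only theories are those of $2$-categories and double categories. With three there are exactly five: $3$-categories, triple categories, category objects in $2$-categories, categories enriched in double categories, and double categories in which the squares with a given boundary form a category. All of these are meant in the homotopy coherent, flagged sense.

\subsection*{Other characterizations of higher categories}
Simpson \cite{Sim} proposed that the theory of $n$-categories should be determined by axioms. To\"en \cite{Toen} proved such a result for $(\infty,1)$-categories, and Barwick and Schommer-Pries proved one for all $n$. In both theorems the coherence of composition is part of the input. To\"en is given a cosimplicial object, and Barwick and Schommer-Pries are given the gaunt $n$-categories. The latter also single out their theory by an axiom that quantifies over all competing theories. We replace that axiom by T.2, which concerns $\C$ alone, and we derive the coherence. Their axioms remain the more convenient ones for comparing models presented by generators and relations.

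Monads as in T.2 are a common framework for algebraic notions of higher category; see Batanin \cite{Bat}, Leinster \cite{Lei}, Weber \cite{Weber}, Shapiro \cite{Sha}, and, for spaces, Chu and Haugseng \cite{CH}. Blom, Loubaton, and Ruit \cite{BLR} study exponentiable maps over a given algebraic pattern. Our question is the converse one of which structures are permitted by exponentiability. Its nearest relative is the classification of cartesian closed varieties by Johnstone \cite{Joh} and Garner \cite{Gar}.

Several ideas in the proof have earlier sources. Joyal observed that exponentials reduce all the Segal conditions to the binary one \cite[2.3.2.2]{HTT}, and Riehl and Shulman \cite{RS} derive associativity in this way. There the simplices are given and binary composites are assumed unique, whereas we must construct the former and prove the latter. Base change over a cell is used to deduce one Segal condition from another in \cite[\S13]{BSP}. Comparing two theories through their monads is the method of \cite{Hau}. The endomorphism monoids of our cells turn out to be graphic monoids in the sense of Lawvere \cite{Law}.

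\subsection*{Plan}
There are two parts. The first describes the cells of $\Cat_P$ and verifies the axioms for it. The second begins with an arbitrary theory. We prove a conservation law for its operations and use this to determine the cells. We then show that composition is coherent and that there are no further operations, which identifies the components of $\Thy$. After that we compute the loopspaces. An epilogue returns to $(\infty,n)$-categories.

\part{Preliminaries on $P$-categories}

\section{$P$-categories and their cells}

\begin{notation}
Every poset $P$ is small, and each of its elements has finitely many predecessors. An \emph{ideal} is a finite downward closed subset. If $A\subset P$ is finite, $A^\circ$ is the largest ideal contained in $A$. If $R$ is an ideal, $R^+=R\cup\min(P\setminus R)$ is the set of elements all of whose predecessors lie in $R$.

Let $\Delta^P$ be the category of families $k=([k_i])_{i\in P}$ of objects of $\Delta$ with $k_i=0$ for almost all $i$. Write $\Delta[k]$ for the representable presheaf, $1_A$ for the indicator function of a finite set $A$, and $\square^A=\Delta[1_A]$. A map of $\Delta^P$ is \emph{active} if each component preserves endpoints, and \emph{inert} if each component is the inclusion of a subinterval. An inert map into $k$ is a \emph{box} of $k$. A box is \emph{elementary} if its source is some $1_A$. The \emph{spine} of $\Delta[k]$ is the colimit of its elementary boxes. The localization $\Seg_P\subset\pre(\Delta^P)$ at the spine inclusions consists of the presheaves that are Segal spaces in each variable.
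\end{notation}

\begin{definition}
A \emph{$P$-category} is an object $X\in\Seg_P$ such that, whenever $j<i$, the restriction of $X$ to $k_j=0$ is constant in $k_i$. Equivalently, $X(1_{A^\circ})\to X(1_A)$ is an equivalence for each finite $A\subset P$.
\end{definition}

\begin{lemma}\label{lem:closed}
The subcategory $\Cat_P\subset\Seg_P$ is closed under limits and colimits.
\end{lemma}

\begin{proof}
The functor $\Seg_P\to\Seg_{P\setminus j}$ that sets $k_j=0$ has the constant extension as left adjoint and the $0$-coskeleton as right adjoint. Hence it preserves limits and colimits, and so does the constant extension. The defining condition says that certain transformations between composites of such functors are equivalences.
\end{proof}

\begin{construction}
A \emph{sign vector} on an ideal $S$ is a pair $(R,\epsilon)$ consisting of an ideal $R\subset S$ and a function $\epsilon\colon\min(S\setminus R)\to\{-,+\}$. A map $x\colon l\to1_S$ has a sign vector, in which $R=\{i\mid x_i\text{ is surjective}\}^\circ$ and $\epsilon_i$ is $-$ or $+$ according as the constant map $x_i$ has value $0$ or $1$. Identify two such maps if they have the same sign vector $(R,\epsilon)$ and their components agree on $R$. This relation is stable under precomposition, so it defines a quotient presheaf $\square^S\to C_S$.
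\end{construction}

If $S$ is a chain, $C_S$ is a globe. If $S$ is an antichain, it is a cube.

\begin{lemma}\label{lem:cells}
The presheaf $C_S$ is the reflection of $\square^S$ into $\Cat_P$. If all variables but one are fixed, every simplex of the resulting simplicial set factors through $\Delta[1]$.
\end{lemma}

\begin{proof}
Fix all variables but the $i$th. If some $x_j$ with $j<i$ is not surjective, then $x_i$ is forgotten in $C_S$, and such elements form a constant simplicial set. Otherwise $x_i$ is remembered, and the components $x_j$ with $j>i$ are all forgotten when $x_i$ is constant. These elements form a disjoint union of nerves of categories, each with two objects and a set of parallel arrows. This proves the Segal condition and the last claim. An element of $C_S(1_A)$ is just a sign vector with $R\subset A$, so $C_S$ is a $P$-category.

Now build $C_S$ by adjoining the elements with a given sign vector $(R,\epsilon)$, in order of increasing $|R|$, and build $\square^S$ by adjoining their preimages. Put $D=S\setminus R^+$. In $C_S$ such a step is a pushout of $\partial\square^R\to\square^R$, and in $\square^S$ it is a pushout of $\partial\square^R\times\square^D\to\square^R\times\square^D$. For $A\subset R$ we have $(A\cup D)^\circ=A^\circ$, so the projection $\square^A\times\square^D\to\square^A$ becomes an equivalence in $\Cat_P$. As $\partial\square^R$ is the colimit of its faces, induction shows that $\square^S\to C_S$ becomes an equivalence too.
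\end{proof}

Let $\E_P\subset\Cat_P$ be spanned by the $C_S$. By the lemma, a map $C_A\to C_S$ is a sign vector $(R,\epsilon)$ on $S$ with $R\subset A$. Its composite with $(R',\epsilon')\colon C_S\to C_{S'}$ is
\begin{equation}\label{eq:comp}
(R\cap R',\delta),\qquad\text{where $\delta_i=\epsilon_i$ if $i\in R'$, and $\delta_i=\epsilon'_i$ otherwise.}
\end{equation}
Write $e_i$ and $b_i$ for the cells of the ideals $\{j\le i\}$ and $\{j<i\}$. If $i$ is maximal in $S$, inspection of sign vectors gives
\begin{equation}\label{eq:fibre}
C_S\cong C_{S\setminus i}\times_{b_i}e_i.
\end{equation}

\begin{proposition}\label{prop:T14}
The subcategory $\E_P\subset\Cat_P$ is closed under retracts and satisfies T.1 and T.4.
\end{proposition}

\begin{proof}
The map $(R,\epsilon)$ is the degeneracy $C_A\to C_R$ followed by a split monomorphism $C_R\to C_S$. This gives closure under retracts and T.1(a,b). A finite family of maps $(R_a,\epsilon_a)$ out of $C_A$ factors through the degeneracy onto $C_R$, where $R=\bigcup R_a$. The map $C_R\to\prod C_{R_a}$ is a monomorphism, since a sign vector on $R$ is determined by its restrictions to the $R_a$. This is T.1(c). For T.4, choose $i$ maximal in $S$, take the two faces $(S\setminus i,\mp)$, and let $m$ be induced by the active map $[1]\to[2]$ in the direction $i$.
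\end{proof}

We shall also need the complexes that generate the reflections of the other representables. For a complex $\theta$, let $\el\theta$ be its $\infty$-category of elements. An element $C_R\to\theta$ is said to have \emph{shape} $R$.

\begin{definition}\label{def:height}
Let $\theta^i\subset\el\theta$ be spanned by the elements whose shape $R$ has $i\in R^+$. An \emph{$i$-height} on $\theta$ assigns to each $x\in\theta^i$ of shape $R$ a number $h_i(x)$, which lies in $\Z+\frac12$ if $i\in R$ and in $\Z$ otherwise. We require that if $y\in\theta^i$ is the face $(R',\epsilon)$ of $x$, then
\[
h_i(y)=h_i(x)+\epsilon_i\tfrac12\quad\text{if }i\in R\setminus R',\qquad h_i(y)=h_i(x)\quad\text{otherwise}.
\]
By \eqref{eq:comp}, the $i$-heights are the sections of a $\Z$-torsor over $\theta^i$.

For $k\in\Delta^P$, the \emph{grid} $\Gamma(k)$ is the complex whose elements of shape $R$ are the families $(h_i)_{i\in R^+}$ of such numbers with $0\le h_i\le k_i$, with faces given by the same rule. Thus a map $\theta\to\Gamma(k)$ is the choice, for each $i$, of an $i$-height with values in $[0,k_i]$.
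\end{definition}

\begin{lemma}\label{lem:grid}
The complex $\Gamma(k)$ is the colimit of the cells $C_{A^\circ}$ over the poset of elementary boxes $1_A\to k$.
\end{lemma}

\begin{proof}
Record an elementary box by its centre $(x_i)_{i\in P}$. The coordinates with $i\in(A^\circ)^+$ define a monomorphism $C_{A^\circ}\to\Gamma(k)$, naturally in the box. The fibre of the colimit over an element $(h_i)$ of shape $R$ is therefore the nerve of the poset of boxes whose cell contains it. These are the boxes with $x_i=h_i$ for $i\in R$ and $|x_i-h_i|\le\frac12$ for $i\in R^+\setminus R$. They form a finite product of weakly contractible posets.
\end{proof}

\section{Correspondences and free $P$-categories}

\begin{proposition}\label{prop:T3}
The $\infty$-category $\Cat_P$ satisfies T.3.
\end{proposition}

\begin{proof}
Let $Y\to C_S$ be a map of $P$-categories. By Lemma \ref{lem:closed} we may compute colimits in $\Seg_P$. Base change preserves colimits of presheaves, so it suffices to show that $Y\times_{C_S}-$ carries each spine inclusion in one variable, over $C_S$, to a Segal equivalence. This may be checked after fixing the other variables. By Lemma \ref{lem:cells}, we are reduced to the map of simplicial spaces
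\[
Y'\times_{\Delta[1]}\mathrm{spine}[m]\to Y'\times_{\Delta[1]}\Delta[m].
\]
Passing to colimits, we may suppose $Y'=\Delta[l]$. The map then becomes an equivalence in $\Cat_{(\infty,1)}$, because base change over $[1]$ preserves colimits there; this is Axiom C.3 of \cite{BSP} for $n=1$. It is also bijective on vertices. Segal localization does not change the space of vertices, and completion does not change mapping spaces \cite[\S14]{Rezk}. Hence the map is a Segal equivalence.
\end{proof}

Call a map in $\pre(\Delta^P)$ \emph{\'etale} if it is right orthogonal to the spine inclusions and to the active maps between representables. Between Segal spaces these are the culf maps, for which descent statements like the following are known; cf.\ \cite{HK}. Write $\Et(B)\subset\pre(\Delta^P)_{/B}$ for the subcategory of \'etale maps. It is closed under limits, and all of its morphisms are \'etale. If $B$ is a $P$-category, so is the source of any \'etale map to $B$.

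\begin{lemma}\label{lem:etale}
The functor $\Et$ carries colimits in $\Seg_P$ to limits. Base change along an \'etale map of $\Seg_P$ preserves colimits.
\end{lemma}

\begin{proof}
A map is \'etale if and only if its pullbacks to representables are. So $\Et$ carries colimits of presheaves to limits, and we must show that it inverts spine inclusions. By the active--inert factorization, a presheaf on $(\Delta^P)_{/k}$ that inverts the active maps is the same as a presheaf on the poset of boxes of $k$. It is \'etale over $\Delta[k]$ just when it is right Kan extended from the elementary boxes. Thus $\Et(\Delta[k])$ is the $\infty$-category of presheaves on the poset of elementary boxes, which is the limit of the $\Et(\square^A)$ over that poset.

For the second claim we fix all variables but one, as in Proposition \ref{prop:T3}. Let $Y\to\Delta[m]$ be an \'etale map of simplicial spaces. Its restriction to the spine is the simplicial space freely generated by a graph of spaces $Y_0\leftarrow Y_{01}\to Y_1\leftarrow\cdots\to Y_m$. By the description above, $Y$ is the Segal space of paths in this graph. That is the free Segal space on the graph \cite[\S3]{Hau}.
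\end{proof}

\begin{proposition}\label{prop:T2}
The $\infty$-category $\Cat_P$ satisfies T.2. Moreover, $F$ carries every map of complexes to an \'etale map, and a map in $\Et(FZ)$ is an equivalence if it is so on the fibres over the generators $c\to Z$.
\end{proposition}

\begin{proof}
Let $X$ be a complex over a cell $c$, that is, a presheaf on the poset of faces of $c$. Let $\tilde X\to c$ have as its fibre over $x\in c(l)$ the value of $X$ on the sign vector of $x$. Active maps do not change sign vectors. Now restrict $x$ to the vertices and elementary edges of $[l_i]$. Either all of these have the sign vector of $x$, or exactly one edge does and the sign vector is constant on each side of that edge. So $\tilde X\to c$ is \'etale. The functor $X\mapsto\tilde X$ preserves colimits and carries faces to faces, whence $\tilde X\simeq FX$.

For an arbitrary complex $X$, the \'etale maps $F(X\times c)\to c$ are therefore compatible with base change along faces. Since $F1=\colim_{c\in\FF}c$, Lemma \ref{lem:etale} glues them to an \'etale map to $F1$, whose source is $\colim F(X\times c)=FX$. Its fibre over the generator $c\to1$ is $X(c)$, so the unit is cartesian.

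Every $x\in c(l)$ is obtained by an active map from the face given by its sign vector. This proves the criterion for equivalences when $Z$ is a cell, and Lemma \ref{lem:etale} gives it in general. The criterion shows that $F\colon\pre(\FF)\to\Et(F1)$ preserves limits, so $T$ preserves weakly contractible limits. It also shows that $FTX\to FT1\times_{F1}FX$ is an equivalence: over a generator $z\in T1(c)$, both fibres are the fibre of $TX(c)\to T1(c)$ over $z$. So the multiplication is cartesian.

It remains to prove monadicity. The functor $U$ is conservative. By Lemma \ref{lem:grid}, the restriction of a $P$-category $X$ to the inert maps is $k\mapsto\Map(\Gamma(k),UX)$. Hence a $U$-split simplicial object $X_\bullet$ is split after restriction to the inert maps, and there its objectwise colimit is a retract of $X_0$. Being a $P$-category is a condition on this restriction, since a degeneracy operator is an equivalence just when a face operator retracting it is. So the objectwise colimit is a $P$-category, and $U$ preserves it. We conclude by \cite[4.7.3.5]{HA}.
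\end{proof}

\part{The moduli space of theories of higher categories}

\section{The Classification Theorem}

Let $\Thy$ be the $\infty$-groupoid whose objects are the theories of higher categories and whose morphisms are the equivalences of $\infty$-categories. By Propositions \ref{prop:T14}, \ref{prop:T3}, and \ref{prop:T2}, each $\Cat_P$ is a point of $\Thy$. From now on $(\C,\E)$ is an arbitrary pair satisfying T.1--4. The rest of the proof of Theorem \ref{thm:main} has five steps.
\begin{enumerate}
\item In \S\ref{sec:operations} we use T.2 and T.3 to constrain the operations of $\C$.
\item In \S\ref{sec:shapes} we prove that $\E\simeq\E_P$ for some $P$.
\item In \S\ref{sec:coherence} we extend the binary composites to a functor $\Delta^P\to\C$.
\item In \S\ref{sec:components} we prove that this functor induces an equivalence $\Cat_P\simeq\C$.
\item In \S\ref{sec:loops} we compute $\Aut(\Cat_P)$.
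\end{enumerate}

\begin{notation}
An \emph{element} of an object $X\in\C$ is a map from a cell to $X$. As $U$ is conservative, a subobject of $X$ is determined by its elements. We use the same symbol for a cell and the complex it represents. A complex over a cell $e$ is the same as a presheaf on the poset of faces of $e$. The subcomplex of proper faces is $\partial e$.

By T.1(c), a map $x\colon c\to e$ of cells factors uniquely as a degeneracy followed by a face. We call this face the \emph{carrier} $|x|$, and we say that $x$ is \emph{onto} its carrier. The case of the empty product shows that the terminal object is a cell. Write $c\preceq e$ if $c$ is a retract of $e$. This is a partial order on isomorphism classes of cells, in which each cell has finitely many predecessors.
\end{notation}

\section{Operations and their arities}\label{sec:operations}

We begin with Weber's generic factorization \cite{Weber,CH}. Let $z\colon c\to FX$ be an element. By T.2, the functor that assigns to $Y\to X$ the space of lifts of $z$ to $FY$ is accessible and preserves limits. It is therefore corepresented by a complex $\theta\to X$, the \emph{arity} of $z$, with a universal lift $\mu\colon c\to F\theta$. We call $z$ an \emph{operation} if $\theta\to X$ is an equivalence. The lift $\mu$ is always an operation. A map of the form $F(f)$ is called \emph{free}. Note that $F$ preserves pullbacks, and hence monomorphisms.

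\begin{lemma}\label{lem:orth}
Operations are left orthogonal to free maps.
\end{lemma}

\begin{proof}
Let $\mu\colon c\to F\theta$ be an operation, let $\phi\colon F\theta\to FX$ be any map, and let $Y\to X$ be a map of complexes. Put $Y'=\theta\times_{TX}TY$. Since the multiplication is cartesian and $F$ preserves pullbacks, $FY'\simeq F\theta\times_{FX}FY$. So the lifts of $\phi$ to $FY$ and the lifts of $\phi\mu$ to $FY$ are both identified with the sections of $Y'\to\theta$.
\end{proof}

\begin{lemma}\label{lem:degen}
Every degeneracy is an operation. Hence if $X$ is a complex over a cell $e$, the space of lifts of $x\colon c\to e$ to $FX$ is $X(|x|)$.
\end{lemma}

\begin{proof}
Let $p\colon c\to d$ be a degeneracy. For a complex $X$ over $d$, let $p^\sharp X$ be the complex over $c$ with $(p^\sharp X)(v)=X(|pv|)$. The functors $X\mapsto F(p^\sharp X)$ and $X\mapsto c\times_dFX$ both preserve colimits, the second by T.3. On a face $u$ of $d$ they both give subobjects of $c$. The first is contained in the second because its generators are. The second is contained in the first because each of its elements factors through its carrier, which lies in $p^\sharp u$. So the two functors are equivalent.

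The lifts of $p$ to $FX$ are thus the sections of $F(p^\sharp X)\to c$. As the unit is cartesian, these form the space $(p^\sharp X)(c)=X(d)$. So the arity of $p$ is $d$.
\end{proof}

For $\phi\colon F\theta\to e$, with $e$ a cell, define a complex over $e$ by
\[
\phi_!\theta=\colim_{x\in\el\theta}|\phi x|.
\]
This construction preserves colimits of complexes over $Ue$. The next result is our main tool.

\begin{proposition}[Conservation]\label{prop:cons}
Let $\mu\colon c\to F\theta$ be an operation and let $\phi\colon F\theta\to e$ be a map to a cell. Then $\phi_!\theta\simeq|\phi\mu|$. In particular, $|\phi x|\subset|\phi\mu|$ for every $x\in\el\theta$, and the elements with $|\phi x|=|\phi\mu|$ span a weakly contractible, and so nonempty, subcategory of $\el\theta$.
\end{proposition}

\begin{proof}
Lemmas \ref{lem:degen} and \ref{lem:orth} give, naturally in a complex $X$ over $e$,
\[
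\Map_{/e}(\phi_!\theta,X)\simeq\lim_xX(|\phi x|)\simeq\Map_{/e}(F\theta,FX)\simeq\Map_{/e}(c,FX)\simeq X(|\phi\mu|).
\]
The fibre of $\phi_!\theta$ over a face $u$ is the classifying space of the subcategory of those $x$ with $u\subset|\phi x|$, and the last assertions follow.
\end{proof}

\begin{definition}\label{def:composition}
Let $p\colon e\to b$ be a noninvertible degeneracy with sections $s$ and $t$. Define $r_1=(\id,tp)$ and $r_2=(sp,\id)$, which are maps $e\cup_be\to e$. A \emph{composition} is a map $m\colon e\to e\cup_be$ with $r_1m=r_2m=\id$. If a composition exists and $s,t$ are distinct facets, we call $e$ an \emph{arrow over $b$}. This notion is symmetric in $s$ and $t$.
\end{definition}

The map $m$ of T.4 is a composition. Indeed $r_am$ fixes $s$ and $t$, so its carrier is $e$, and then it is the identity by T.1(a). Thus every nonterminal cell is an arrow.

\begin{lemma}\label{lem:composition}
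Every composition is an operation. If a composition exists, the complex $J=e\cup_be$ admits no map of complexes to a cell.
\end{lemma}

\begin{proof}
Let $\theta\to J$ be the arity of $m$. If $u$ is a face of $e$ not contained in $t$, the fibre of $\theta$ over $\iota_1u$ is the fibre of $(r_1)_!\theta$ over $u$. By conservation this is contractible. The same holds over $\iota_2u$ when $u$ is not contained in $s$. So both copies of $e$ lift to $\theta$. Put $M=\theta\times_Jb$. Comparing fibres over $J$, we get $\theta\simeq e\cup_bM\cup_be$. Now apply conservation to $pr_1$:
\[
b\simeq(pr_1)_!\theta\simeq b\cup_bM\cup_bb=M.
\]
Hence $\theta\simeq J$.

If $\phi$ were a map of complexes from $J$ to a cell, then $J=\phi_!J\simeq|\phi m|$ would be representable. But $J$ has two maximal elements.
\end{proof}

\section{The shapes of the cells}\label{sec:shapes}

\begin{lemma}\label{lem:sections}
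Let $e$ be an arrow over $b$, and let $v$ be a face of $e$. If $pv$ is a monomorphism, then $v=spv$ or $v=tpv$. If $pv$ is onto $b$, then $v$ is $s$, $t$, or all of $e$.
\end{lemma}

\begin{proof}
Suppose that $pv$ is a monomorphism and that $v$ lies in neither $s$ nor $t$. Let $\theta\to e\cup_be$ be the arity of $mv$. By conservation for $r_1$ and $r_2$, every element of $\theta$ lies over a face of $\iota_1v$ or of $\iota_2v$, and there are elements over both $\iota_1v$ and $\iota_2v$. The elements that $pr_1=pr_2$ carries onto $pv$ are then exactly those over $\iota_1v$ or $\iota_2v$. They span a disconnected category, contrary to conservation. This proves the first claim. If $pv$ is onto $b$, then $v$ contains a section of $p$, and so contains one of the facets $s$ and $t$.
\end{proof}

\begin{lemma}\label{lem:side}
Let $e$ be an arrow over $b$, and let $b$ be an arrow over $f$, with facets $\sigma,\tau\colon f\to b$. If $s\tau\ne t\tau$, then $e$ has a face $d$ such that $pd$ has carrier $\tau$ and is not a monomorphism. The same holds with $\sigma$ in place of $\tau$.
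\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{lem:sections}, the only faces of $e$ carried onto $\tau$ are $s\tau$ and $t\tau$. Let $Z\subset e$ be the subcomplex of faces carried onto proper faces of $\tau$, and put $Z_s=Z\cup s\tau$ and $Z_t=Z\cup t\tau$. By Lemma \ref{lem:degen}, $p^{-1}(\tau)=FZ_s\cup_{FZ}FZ_t$.

Let $W$ be the pullback of $p\colon e\to b$ and $r_1\colon b\cup_fb\to b$. For a subobject $Y$ of $p^{-1}(\tau)$, put $W(Y)=e\cup_Y(Y\times_fb)$, where $Y$ is included in the fibre product by means of $\sigma$. Two applications of T.3 give
\[
W\simeq W(p^{-1}(\tau))\simeq W(FZ_s)\cup_{W(FZ)}W(FZ_t).
\]
Let $\rho\colon W\to b$ be the projection to $b\cup_fb$ followed by $r_2$. It carries $W(FZ)$ into the subobject $F(\partial b)$. So it lifts to a map $\tilde\rho\colon W\to F(b\cup_{\partial b}b)$, which sends $W(FZ_s)$ to the first copy of $b$ and $W(FZ_t)$ to the second.

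Let $m$ be the composition of $b$, and consider $z=(\id,mp)\colon e\to W$. Then $\rho z=p$. The element $zs$ factors through the base change $b\cup_fb\to W$ of $s$, and hence through $W(FZ_s)$. So $\tilde\rho zs$ is the first copy of $b$. Likewise $\tilde\rho zt$ is the second. But $\tilde\rho z$ lifts $p$ along a free map, so it factors through $p$ by Lemma \ref{lem:degen}. This forces $\tilde\rho zs=\tilde\rho zt$, a contradiction.
\end{proof}

For the moment, call a cell \emph{tame} if it has at most one degeneracy onto any given cell. Call it \emph{prime} if it has a largest proper retract. A tame cell $c$ has the following properties.
\begin{enumerate}
\item[(i)] If $f\preceq c$, any map from $c$ to a cell whose carrier is $\preceq f$ factors through the degeneracy $c\to f$.
\item[(ii)] If $v$ is a face of $c$ and $v\preceq f\preceq c$, then $v\to c\to f$ is a monomorphism. To see this, apply (i) to a retraction $c\to v$.
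\item[(iii)] If $c$ is prime, with largest proper retract $f$, then $c$ is an arrow over $f$. Indeed, it is an arrow over some $b\preceq f$, and a section of $c\to f$ is a proper face carried onto $b$. By Lemma \ref{lem:sections} this section is $s$ or $t$.
\end{enumerate}

\begin{proposition}\label{prop:tame}
Every cell is tame.
\end{proposition}

\begin{proof}
Let $e$ be a minimal cell that is not tame, and let $c$ be minimal among the cells that receive distinct degeneracies $g,g'\colon e\to c$. Then $c\prec e$. By T.1(c) and the minimality of $e$, the map $(g,g')\colon e\to c\times c$ is a monomorphism.

The map from $c$ to the product of its proper retracts coequalizes $g$ and $g'$, so it is not a monomorphism. By T.1(c) its image is a proper retract $f$ that dominates all the others. So $c$ is prime, and it is an arrow over $f$, say with degeneracy $\pi$ and facets $\sigma,\tau$. We have $\pi g=\pi g'$.

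We claim that every proper face $u$ of $e$ satisfies $u\preceq c$. If $gu$ is onto $c$, then $g'u$ factors through $gu$ by (i), so $gu$ is a monomorphism. The case in which $g'u$ is onto $c$ is symmetric. Otherwise $\pi$ is a monomorphism on the carriers of both, by (ii). Since $\pi gu=\pi g'u$, the maps $gu$ and $g'u$ then begin with the same degeneracy, which must be the identity. In every case $u$ embeds in $c$, which proves the claim.

Now $e$ is an arrow over some $b\preceq c$. If $b\prec c$, then $p$ factors through $g$ by the minimality of $c$. A section of $g$ is then a proper face carried onto $b$ and different from $s$ and $t$, contrary to Lemma \ref{lem:sections}. So $b=c$. One of $g,g'$ differs from $p$, and we may as well assume $g'=p$.

As $(g,p)$ is a monomorphism, $gs$ and $gt$ are distinct endomorphisms of $c$ over $f$. By Lemma \ref{lem:sections} the only such endomorphisms are $\id$, $\sigma\pi$, and $\tau\pi$, and these are distinguished by their restrictions to $\sigma$ and $\tau$. By symmetry we may assume $s\tau\ne t\tau$. Lemma \ref{lem:side} provides a proper face $d$ of $e$, carried onto $\tau$, with $f\prec d\preceq c$. So $d$ is a map $c\to e$ with $pd=\tau\pi$. By Lemma \ref{lem:sections}, $d\sigma$ is $s\tau$ or $t\tau$. Therefore $(s,d)$ or $(t,d)$ is a map of complexes $c\cup_fc\to e$. This contradicts Lemma \ref{lem:composition}.
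\end{proof}

\begin{lemma}\label{lem:lattice}
The cells form a distributive lattice under $\preceq$.
\end{lemma}

\begin{proof}
Given $c$ and $c'$, choose $e\succeq c,c'$. The image of $e\to c\times c'$ is a cell by T.1(c), and it is independent of $e$ by T.1(b) and tameness. So it is the join $c\vee c'$. Meets exist because there is a least cell and each cell has finitely many retracts.

Let $v$ be a face of $e$, and let $c\preceq e$. The carrier of $v\to e\to c$ is a retract of both $v$ and $c$. It also dominates $v\wedge c$, since the degeneracy $e\to v\wedge c$ factors both through $c$ and through a retraction $e\to v$. Hence
\begin{equation}\label{eq:meet}
\text{the carrier of $v\to e\to c$ is isomorphic to $v\wedge c$.}
\end{equation}
If $v\preceq c\vee c'$, then $v$ embeds in $c\times c'$, and so by \eqref{eq:meet} in $(v\wedge c)\times(v\wedge c')$. That is, $v=(v\wedge c)\vee(v\wedge c')$, which is the distributive law.
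\end{proof}

Let $P$ be the poset of prime cells. By Birkhoff's representation theorem the cells correspond to the ideals of $P$. Write $c_S$ for the cell of \emph{shape} $S$, and write $e_i$ and $b_i$ for the cells of shapes $\{j\le i\}$ and $\{j<i\}$. By (iii) and Lemma \ref{lem:sections}, $e_i$ has exactly two faces of shape $\{j<i\}$. Label them $-$ and $+$.

\begin{theorem}\label{thm:shapes}
These labels determine an equivalence $\E\simeq\E_P$.
\end{theorem}

\begin{proof}
Let $v$ be a face of $c_S$ of shape $R$. For $i\in\min(S\setminus R)$, the carrier of $v\to c_S\to e_i$ is one of the two labelled facets, by \eqref{eq:meet}. In this way $v$ has a sign vector. We claim that this is a bijection between the faces of $c_S$ and the sign vectors on $S$.

The claim suffices. By tameness, a map into $c_S$ from a given cell is determined by its carrier. If a map $c_S\to c_{S'}$ has sign vector $(R',\epsilon')$, its composite with $c_{S'}\to e_i$ is the degeneracy when $i\in R'$, and factors through the facet $\epsilon'_i$ when $i\in\min(S'\setminus R')$. Together with \eqref{eq:meet}, this gives the composition law \eqref{eq:comp}. Note also that the claim for $S$ and its subideals implies \eqref{eq:fibre} for $S$ in $\C$.

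We prove the claim by induction on $|S|$, the empty ideal being trivial. The cell $e=c_S$ is an arrow over some $b=c_{S'}$. For any ideal between $S'$ and $S$, the cell $e$ has a face of that shape, which is carried onto $b$. By Lemma \ref{lem:sections}, $S'=S\setminus i$ for a maximal element $i$. The map $e\to b\times e_i$ is a monomorphism, so $s$ and $t$ have opposite signs at $i$. Let $f$ be a face of $b$, of shape $R$. We first show:
\begin{equation}\label{eq:side}
\text{if $sf\ne tf$, then some face of $e$ of shape $R\cup i$ is carried onto $f$.}
\end{equation}

If $f=b$, take $e$ itself. Otherwise choose $j$ maximal in $S'\setminus R$. By induction $b=c_{S'\setminus j}\times_{b_j}e_j$. By T.3 the composition of $e_j$ pulls back, and makes $b$ an arrow over $c_{S'\setminus j}$. By (ii) and Lemma \ref{lem:sections}, $f$ lies in one of the two corresponding facets, say $\tau$, and then $s\tau\ne t\tau$. Lemma \ref{lem:side} gives a face $d$ of $e$ carried onto $\tau$, whose shape must be $S\setminus j$. The inductive hypothesis applies to $d$. Its two faces with sign vectors $(S'\setminus j,\pm)$ are $s\tau$ and $t\tau$, by Lemma \ref{lem:sections}. Since they differ on $f$, the description of $d$ by sign vectors shows that $R\cup i$ is an ideal and that $d$ has a face of this shape over $f$. This proves \eqref{eq:side}.

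A face of $e$ carried onto $f$ has shape $R$ or $R\cup i$. Those of shape $R$ are $sf$ and $tf$. There is at most one of shape $R\cup i$, because $e$ embeds in $b\times e_i$. If $R\cup i$ is not an ideal, \eqref{eq:side} shows that there is exactly one face over $f$. If it is an ideal, $sf$ and $tf$ have opposite signs at $i$, and \eqref{eq:side} supplies exactly one further face. In both cases these faces correspond bijectively to the sign vectors on $S$ that restrict to the sign vector of $f$.
\end{proof}

From now on we identify $\E$ with $\E_P$. In particular $\C$ and $\Cat_P$ have the same complexes.

\section{The coherence of composition}\label{sec:coherence}

Fix $i\in P$, put $b=b_i$, and work in the cartesian closed $\infty$-category $\C_{/b}$. The object $I=e_i$ has two points $0$ and $1$, namely the facets $-$ and $+$, and it has a composition $m$.

Consider the elements of $I$ over a given $x\colon c\to b$. If $x$ is not onto $b$, there is exactly one. If it is, there are the elements $0$ and $1$, and also the degeneracy $c\to e_i$ when $e_i\preceq c$. We denote the last by $\frac12$ and order them by $0<\frac12<1$. Restriction to a face is monotone, so taking maxima defines a map of complexes $\vee\colon U(I\times_bI)\to UI$.

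\begin{lemma}\label{lem:max}
The map $\vee$ underlies a morphism $I\times_bI\to I$ of $\C$.
\end{lemma}

\begin{proof}
Since $U$ is monadic and $UI$ is a presheaf of sets, it suffices to show that $\vee$ commutes with operations. So let $\mu\colon c\to F\theta$ be an operation and let $y,y'\colon\theta\to UI$ have the same image in $Ub$. Write $\mu(y)$ for the composite $c\to F\theta\to I$. We must show that $\mu(y\vee y')=\mu(y)\vee\mu(y')$.

Both sides lie over the same element of $b$, and we may assume that it is onto $b$. Let $\theta_b\subset\el\theta$ consist of the elements carried onto $b$. Outside $\theta_b$, the maps $y$ and $y'$ agree. By conservation, $\mu(y)=0$ if and only if $y$ is identically $0$ on $\theta_b$, and similarly for $1$. This settles the cases in which $\mu(y)$ or $\mu(y')$ is $0$ or $1$.

Suppose $\mu(y)=\mu(y')=\frac12$. Choose a face $v$ of $c$ that the degeneracy $c\to e_i$ carries onto the facet $0$. Conservation, applied to the arity of $\mu v$, provides an element of $\theta_b$ on which both $y$ and $y'$ are $0$. Similarly there is one on which both are $1$. So $y\vee y'$ is identically neither $0$ nor $1$ on $\theta_b$, and $\mu(y\vee y')=\frac12$.
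\end{proof}

Let $I_k$ be the iterated pushout of $k$ copies of $I$ laid end to end, with $I_0=b$. For $1\le a\le k$, let $r_a\colon I_k\to I$ be $0$ before the $a$th copy, the identity on it, and $1$ after it.

\begin{proposition}\label{prop:Ik}
The map $r=(r_a)\colon I_k\to I^k$ of $\C_{/b}$ is a monomorphism. Its image consists of the elements with $y_1\ge\dots\ge y_k$.
\end{proposition}

\begin{proof}
We show by induction that $r$ has a retraction. As $I^k$ is $0$-truncated, it will follow that $I_k$ is $0$-truncated and $r$ is a monomorphism. This is clear for $k\le1$. Suppose $\rho\colon I^k\to I_k$ is a retraction, and let $\omega$ be the last vertex of $I_k$. By Lemma \ref{lem:max} there is a map
\[
H\colon I_k\times I\to I_k,\qquad H(x,u)=\rho(r_1x\vee u,\dots,r_kx\vee u).
\]
It satisfies $H(x,0)=x$ and $H(x,1)=H(\omega,u)=\omega$. Using T.3, we form the composite
\[
q\colon I_k\times I\xrightarrow{\ \id\times m\ }I_k\times I_2\simeq(I_k\times I)\cup_{I_k}(I_k\times I)\xrightarrow{\ H\cup\mathrm{pr}_2\ }I_k\cup_bI=I_{k+1}.
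\]
The second arrow is induced by a map of spans of $0$-truncated objects, so it involves no choice of homotopies.

Let $j\colon I_k\cup_bI\to I_k\times I$ be given by $x\mapsto(x,0)$ and $u\mapsto(\omega,u)$, and define $j'\colon I_k\cup_bI_2\to I_k\times I_2$ in the same way. Then $(\id\times m)j\simeq j'(\id\cup m)$. The identities satisfied by $H$ give $(H\cup\mathrm{pr}_2)j'\simeq\id\cup r_2$. So $qj\simeq\id\cup r_2m\simeq\id$. The map $r$ for $k+1$ is $(r\times\id)j$, and it therefore has a retraction.

The morphisms $r_a\vee r_{a+1}$ and $r_a$ agree on each copy of $I$, so they are equal. Hence every element of $I_k$ gives a decreasing sequence. Conversely, a decreasing sequence without the entry $\frac12$ comes from a vertex. One with $l\ge1$ such entries comes from an iterate $I\to I_l\to I_k$ of $m$.
\end{proof}

It follows that $[k]\mapsto I_k$ is a cosimplicial object. A map $\alpha\colon[k]\to[l]$ acts by the restriction of the map $I^k\to I^l$ whose $a'$th coordinate is $1$ if $a'\le\alpha(0)$, is $y_a$ if $\alpha(a-1)<a'\le\alpha(a)$, and is $0$ if $a'>\alpha(k)$. In particular $m$ is unique and coherently associative. We now bring the directions together.

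\begin{proposition}\label{prop:L}
There is a functor $L\colon\Delta^P\to\C$ with the following properties.
\begin{enumerate}
\item[(L.1)] On the full subcategory spanned by the objects $1_A$, it is the functor $1_A\mapsto C_{A^\circ}$ of Lemma \ref{lem:cells}.
\item[(L.2)] The object $L(k)$ is the colimit of the values of $L$ on the elementary boxes of $k$. Thus $L(k)\simeq F\Gamma(k)$.
\item[(L.3)] The object $L(k)$ is a subobject of a finite product of cells. This product, its subcomplex $UL(k)$, and the map $\Gamma(k)\to UL(k)$ are the same for every theory with cells $\E_P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a well-ordering that extends the order of $P$. We construct $L$ on its initial segments, taking unions at limit stages. All values are $0$-truncated, so there are no higher coherences to supply. Suppose that $L$ is defined on $\Delta^{P'}$, and let $i$ be the next element. Put $D=\{j<i\}$, so that $b=L(1_D)$. For $k\in\Delta^{P'}$, let $W(k)$ be the finite set of maps $k\to1_D$. Define
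\[
L(k,[l])=L(k)\times_{b^{W(k)}}(I_l)^{W(k)},
\]
with the powers formed in $\C$. This is functorial in $k$ and $[l]$.

The object $L(k,[l])$ is the product over $L(k)$ of the pullbacks of $I_l\to b$ along the maps $L(w)$, for $w\in W(k)$. If some component of $w$ is not surjective, then $L(w)$ factors through a proper face of $b$. Over such a face $I_l\to b$ is an isomorphism, so only the surjective $w$ contribute. When $k=1_A$, there is one such $w$ if $D\subset A$ and none otherwise. Accordingly $L(1_A,[l])$ is $C_{A^\circ}\times_bI_l$ or $C_{A^\circ}$. For $l\le1$, the projections give a natural map from the cell prescribed by (L.1) to $L(1_A,[l])$, and this is an isomorphism by \eqref{eq:fibre}.

Let $x\colon1_A\to k$ be an elementary box. A surjective map $1_A\to1_D$ extends uniquely along $x$, so
\[
L(1_A,[l])\cong L(1_A)\times_{L(k)}L(k,[l]).
\]
Base change along $L(k,[l])\to L(k)$ is a composite of base changes over the cell $b$, and so preserves colimits by T.3. By induction, $L(k,[l])$ is therefore the colimit of the $L(1_A,[l])$. By T.3 again, each of these is the colimit of its values on the vertices and elementary edges of $[l]$. With Lemma \ref{lem:grid}, this proves (L.2). Property (L.3) follows from the defining formula, because $U$ preserves limits and Proposition \ref{prop:Ik} describes $UI_l$ in terms of $\E_P$ alone.
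\end{proof}

\section{The components of the space of theories}\label{sec:components}

We have shown that $\C$ has all the operations of a $P$-category. We must now show that it has no others. So far an arity could be an infinite complex, or one with nontrivial homotopy.

\begin{proposition}\label{prop:arity}
For every operation $\mu\colon C_S\to F\theta$, there is a map from $\theta$ to a grid.
\end{proposition}

\begin{proof}
We construct, by induction on $i\in P$, a bounded nonnegative $i$-height $h_i$ on $\theta$, which is zero if $i\notin S$. By Definition \ref{def:height} this is what is needed.

Heights give maps to cells. Suppose we have heights $h_j$ for all $j$ in an ideal $D$, and let $w\in(\Z+\frac12)^D$. To an element $x$ of $\theta$ of shape $A$, assign the sign vector on $D$ given by
\[
R=\{j\in A\cap D\mid h_j(x)=w_j\}^\circ,\qquad\epsilon_j=\operatorname{sign}(h_j(x)-w_j).
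\]
For $j\in\min(D\setminus R)$ the difference $h_j(x)-w_j$ is defined and nonzero. Passing to a face changes $h_j$ only when it lies in $\Z+\frac12$, and then only by $\pm\frac12$, so a nonzero difference keeps its sign. By \eqref{eq:comp} we obtain a map $\theta\to UC_D$, that is, a map $\phi_w\colon F\theta\to C_D$.

Now let $D=\{j<i\}$, and suppose that the bounded heights $h_j$ have been constructed for $j\in D$. They are locally constant on $\theta^i$. So $\theta^i$ is the disjoint union of the subcategories $\theta_w$ on which $(h_j)_{j\in D}=w$, and only finitely many of these are nonempty. But $\theta_w$ consists of exactly the elements that $\phi_w$ carries onto $C_D$. By conservation, it is empty or weakly contractible. Hence the $\Z$-torsor of $i$-heights is trivial, and we may choose a height $h_i$.

It remains to bound $h_i$ on a nonempty $\theta_w$. If it takes only integer values there, it is constant, and we translate it to zero. Otherwise let $a\in\Z+\frac12$ be one of its values. By conservation, $\phi_{(w,a)}\mu\colon C_S\to e_i$ is onto. So $i\in S$, and this map is the degeneracy. Choose faces $v_\pm$ of $C_S$ of shape $D$ with sign $\pm$ at $i$. The map $\phi_w\mu v_\pm$ is onto $C_D$, so the arity of $\mu v_\pm$ has an element whose image $x_\pm$ lies in $\theta_w$. These choices do not involve $a$. The carrier of $\phi_{(w,a)}\mu v_\pm$ is the facet $\pm$, so conservation gives
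\[
h_i(x_-)<a<h_i(x_+).
\]
Thus the nonintegral values of $h_i$ on $\theta_w$ are bounded. As $\theta_w$ is connected, every other value is within $\frac12$ of one of these. Finally, translate $h_i$ on $\theta_w$ to make it nonnegative.
\end{proof}

\begin{theorem}\label{thm:equivalence}
The functor $L$ extends to an equivalence $L_!\colon\Cat_P\to\C$.
\end{theorem}

\begin{proof}
By (L.1) and (L.2), $L$ extends to a left adjoint $L_!\colon\Cat_P\to\C$. Let $N$ be its right adjoint. Every map of $\E_P$ is induced by a map of cubes, so $L_!$ is the identity on $\E_P$. Write $F_P$, $U_P$, and $T_P$ for the functors attached to $\Cat_P$. Then $L_!F_P\simeq F$ and $U_PN\simeq U$, and the unit $F_P\to NF$ induces a map $\gamma\colon T_P\to T$. Both $U_P$ and $U$ are monadic, so by \cite[4.7.3.16]{HA} it suffices to show that $\gamma$ is an equivalence.

First we show that $\gamma$ is cartesian. An active map of $\Delta^P$ is a composite of codegeneracies and inner cofaces, each in a single direction $i$. By (L.2), $L$ carries each of these to a colimit of identities and maps of the form
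\[
L(1_A)\to L(1_{A\setminus i})\qquad\text{or}\qquad L(1_A)\to L(1_A)\cup_{L(1_{A\setminus i})}L(1_A).
\]
If $i\notin A^\circ$, both are equivalences. Otherwise the first is a degeneracy and the second is a composition in the sense of Definition \ref{def:composition}. By Lemmas \ref{lem:orth}, \ref{lem:degen}, and \ref{lem:composition}, they are left orthogonal to the free maps. Hence $NFX\to NF1$ is \'etale for every complex $X$. Now
\[
F_PX\to F_P1\times_{NF1}NFX
\]
is a map in $\Et(F_P1)$. Over the generator $c\to1$ both fibres are $X(c)$, because both units are cartesian. By Proposition \ref{prop:T2} the map is an equivalence, and so $\gamma$ is cartesian.

Next, apply (L.2) and (L.3) both to $\C$ and to $\Cat_P$. They identify $T_P\Gamma(k)$ and $T\Gamma(k)$ with the same subcomplex of a product of cells. In each case the projections are the homomorphisms that extend the same maps on $\Gamma(k)$. As $L_!$ is the identity on cells, $\gamma$ commutes with these projections. So $\gamma_{\Gamma(k)}$ is an equivalence.

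By Proposition \ref{prop:arity}, every element of $T1$ lifts to some $T\Gamma(k)$. Since $\gamma$ is cartesian, all the fibres of $\gamma_1$ are contractible. Thus $\gamma_1$ is an equivalence, and so is each of its pullbacks $\gamma_X$.
\end{proof}

\begin{lemma}\label{lem:intrinsic}
An $\infty$-category has at most one subcategory of cells satisfying T.1--4.
\end{lemma}

\begin{proof}
Let $\E$ and $\E'$ be two, and let $e\in\E$. The monomorphism $F(\partial e)\to e$ is not an equivalence. As $\E'$ detects equivalences, some map $g\colon c'\to e$ with $c'\in\E'$ does not factor through it. As $\E$ detects equivalences too, there is a map $x\colon c\to c'$ with $c\in\E$ such that $gx$ does not factor through it either. Then $gx$ is a degeneracy, so $e$ is a retract of $c'$ and lies in $\E'$. The reverse inclusion is symmetric.
\end{proof}

So $P$, being the poset of prime cells, is an invariant of the $\infty$-category $\Cat_P$. Together with Theorem \ref{thm:equivalence}, this identifies the components of $\Thy$ with the isomorphism classes of posets.

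\section{The loopspaces of the space of theories}\label{sec:loops}

The group $G_P=(\Z/2)^P\rtimes\Aut(P)$ acts on $\Delta^P$ by reversing and permuting the factors, and this action preserves $\Cat_P$. The following result completes the proof of Theorem \ref{thm:main}.

\begin{theorem}
The map $G_P\to\Aut(\Cat_P)$ is an equivalence.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:intrinsic}, an autoequivalence $\Phi$ preserves the cells. It therefore acts on the poset of prime cells and on their labelled facets. This defines a retraction $\pi_0\Aut(\Cat_P)\to G_P$. Suppose $\Phi$ lies in its kernel. Then $\Phi$ preserves sign vectors, so it is the identity on $\E_P$. Once the well-ordering is fixed, the functor $L$ of Proposition \ref{prop:L} is built from $\E_P$ by limits and colimits, with no further choices. So $\Phi L\simeq L$, and hence $\Phi L_!\simeq L_!$. As $L_!$ is an equivalence, $\Phi\simeq\id$.

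Since $\Cat_P$ is a localization of $\pre(\Delta^P)$, we have $\Aut(\id)\simeq\Aut(L_!)\simeq\Aut(L)$. The values of $L$ are $0$-truncated, so this space is a set. By (L.2), an automorphism of $L$ is determined by its components at the $1_A$. These are automorphisms of cells, and so are identities.
\end{proof}

\section{Epilogue: $(\infty,n)$-categories}\label{sec:epilogue}

We end by spelling out the globular case. If $P$ is a chain with $n$ elements, $\Cat_P$ is the $\infty$-category of $n$-fold Segal spaces. These are equivalent to Segal $\Theta_n$-spaces \cite{Hau}, and so to flagged $(\infty,n)$-categories \cite{AF}. The chain $P=\mathbb{N}$ gives the case $n=\infty$.

\begin{corollary}
Let $n\le\infty$, and let $T$ be a polynomial monad on $n$-globular spaces. Suppose that
\begin{enumerate}
\item the free functor exhibits the full subcategory of free algebras $C_k$ on the globes as the reflexive globe category;
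\item the $\infty$-category of algebras over each $C_k$ is cartesian closed; and
\item for each $k\ge1$ there is a map $C_k\to C_k\cup_{C_{k-1}}C_k$ whose source is that of the first copy and whose target is that of the second.
\end{enumerate}
Then the $T$-algebras are equivalent to the flagged $(\infty,n)$-categories.
\end{corollary}

\begin{proof}
The globes satisfy T.1, and the hypotheses supply T.2--4. The prime cells form a chain.
\end{proof}

Univalence can also be expressed in terms of cells. Suppose $\C$ is a theory with a largest cell $e$. Call $Y\to Z$ a \emph{surjective equivalence} if the map
\[
\Map(c,Y)\to\Map(c,Z)\times_{\Map(F\partial c,Z)}\Map(F\partial c,Y)
\]
is surjective on components for every cell $c$, and is an equivalence for $c=e$. Call an object \emph{univalent} if it is local for the surjective equivalences.

\begin{corollary}[Unicity]
The space of theories of higher categories whose cells form a chain $c_0\prec\dots\prec c_n$ is a $B(\Z/2)^n$. In any such theory, the univalent objects form the $\infty$-category of $(\infty,n)$-categories.
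\end{corollary}

\begin{proof}
The first statement is a case of Theorem \ref{thm:main}. For the second, recall that a map of $n$-fold Segal spaces is a Dwyer--Kan equivalence if it is essentially surjective and induces Dwyer--Kan equivalences on Hom objects; for $n=0$ this means an equivalence of spaces. The complete $n$-fold Segal spaces are the objects local for these maps, and every $n$-fold Segal space admits such a map to a complete one \cite{Bar,Lur,Spans}.

A map is a surjective equivalence just when it is surjective on the components of the space of objects and induces surjective equivalences on Hom objects. By induction on $n$, every surjective equivalence is a Dwyer--Kan equivalence, and every Dwyer--Kan equivalence with complete target is a surjective equivalence. So complete objects are univalent. A univalent object is a retract of its completion, and so is complete. Complete $n$-fold Segal spaces form the theory of $(\infty,n)$-categories by \cite[\S14]{BSP}.
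\end{proof}

\begin{remark}
None of T.2--4 can be omitted. Gaunt $n$-categories, with the globes as cells, satisfy every axiom but T.2. Graphs of spaces with a unital, nonassociative composition satisfy every axiom but T.3. Simplicial spaces, with the simplices as cells, satisfy every axiom but T.4.

Axiom T.1 does exclude some reasonable structures. The arrow of a dagger category has an automorphism, and the evident cells of triple Segal spaces $X$ with $X_{0,0,\bullet}$ constant violate T.1(c). We have not classified the theories that appear when these clauses are relaxed.
\end{remark}

\end{document}
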